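\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The remainder in Lagrange's problem of mean motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lagrange showed that the argument of $a_0e^{i\lambda_0t}+\dots+a_ne^{i\lambda_nt}$
equals $ct+O(1)$ if one amplitude dominates the sum of the others. We prove that,
for four or more terms with rationally independent frequencies, the remainder is
unbounded in all other cases. For almost all frequencies its order of growth is
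$t^{(n-2)/(2n-2)}$ up to logarithms. The only exception is that of four equal
amplitudes, where it grows at most like a power of $\log t$.
\end{abstract}
\maketitle

\section{Introduction}

Let $a_0,\dots,a_n$ be nonzero complex numbers, $\lambda_0,\dots,\lambda_n$ be
distinct real numbers, and
\[
f(t)=\sum_{j=0}^n a_je^{i\lambda_jt},\qquad
\varphi(t)=\int_0^t\Im\frac{f'}{f}(s)\,ds .
\]
The integrand extends continuously across the real zeros of $f$, and $\varphi(t)$
is the angle through which the vector $f$ has turned by time $t$. Lagrange
\cite{La} met this angle in the theory of secular perturbations, where it is the
longitude of a perihelion or of a node. He observed that
\begin{equation}\label{bounded}
\varphi(t)=ct+O(1)
\end{equation}
for a constant $c$ if one of the $|a_j|$ exceeds the sum of the others, and he
left the nature of $\varphi$ in the remaining cases as a problem. We call the
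amplitudes \emph{Lagrangian} if
\[
2\max_j|a_j|\ \ge\ |a_0|+\dots+|a_n| .
\]

The \emph{mean motion} $c=\lim_{t\to\infty}\varphi(t)/t$ always exists. This was
proved by Bohl \cite{Bo} for three terms, by Weyl \cite{We} for rationally
independent frequencies, and by Jessen and Tornehave \cite{JT} in general (see the
Appendix). In this paper we study the remainder
\[
R(t)=\varphi(t)-ct .
\]
For three terms, Bohl reduced $R$ to the discrepancy of an interval under a
rotation of the circle, and this case is well understood. For four or more terms
the results of \cite{We,JT} give $R(t)=o(t)$. To our knowledge, it has not been
determined when \eqref{bounded} holds, nor how large $R$ typically is.

The first theorem answers the former question for all rationally independent
frequencies.

\begin{theorem}\label{thm1}
Let $n\ge3$, and suppose that $\lambda_1-\lambda_0,\dots,\lambda_n-\lambda_0$ are
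linearly independent over $\mathbb Q$. Then $R$ is bounded on $[0,\infty)$ if and
only if the amplitudes are Lagrangian.
\end{theorem}

The corresponding statement for $n=2$ is false. The second theorem answers the
latter question. We put
\[
\beta=\frac{n-2}{2n-2}.
\]

\begin{theorem}\label{thm2}
Let $n\ge3$, and fix nonzero $a_0,\dots,a_n\in\C$ which are not Lagrangian.
Unless $n=3$ and $|a_0|=|a_1|=|a_2|=|a_3|$, we have, for almost all
$(\lambda_0,\dots,\lambda_n)\in\R^{n+1}$ and every $\varepsilon>0$,
\begin{equation}\label{upper}
R(t)=O\bigl(t^{\beta}(\log t)^{2+\varepsilon}\bigr)\qquad(t\to\infty)
\end{equation}
and
\begin{equation}\label{lower}
\limsup_{t\to\infty}\frac{|R(t)|}{t^{\beta}}=\infty .
\end{equation}
In the excepted case, $R(t)=O((\log t)^5)$ for almost all frequencies.
\end{theorem}

Thus the exponent is $1/4$ for four terms, $1/3$ for five and $3/8$ for six. The
coefficients are arbitrary: we average neither over the amplitudes nor over the
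initial phases. Both theorems carry over to the number of zeros of an exponential
sum in a half-plane (Section \ref{zeros}).

The closest earlier results concern visits of a toral translation to a given set.
Grepstad and Lev \cite{GL} studied the sets of bounded discrepancy by means of the
regularity of the transfer function. The proof of Theorem \ref{thm1} starts in the
same spirit, with the argument of Gottschalk and Hedlund \cite{GH}. Dolgopyat and
Fayad \cite{DF} obtained a limit law, with the exponent $(d-1)/2d$, for the
discrepancy of a strictly convex analytic body in a $d$-dimensional torus, when the
translation, the starting point and the size of the body are random. Our exponent
is theirs with $d=n-1$, and it comes from the same resonances. Here the boundary of
the body is replaced by the space of closed plane polygons with sides $|a_j|$. This
space may have singular points and degenerate curvature, and the starting point is
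fixed. The use of the near-independence of non-parallel linear forms in the
frequencies is standard in metric Diophantine approximation; compare \cite{Sc}.

The paper is arranged as follows. Section 2 contains lemmas on the Fourier
expansion of $\varphi'$ and on the space of polygons. In Section 3 we prove two mean
value estimates and then the theorems. Section 4 contains some remarks. The Appendix
reviews the formula for the mean motion and its history.

\section{Preliminaries}

Multiplication of $f$ by $e^{-i\lambda_0t}$ does not change $R$. So we take
$\lambda_0=0$ and write $\lambda=(\lambda_1,\dots,\lambda_n)$. We call $\lambda$
\emph{independent} if its coordinates are linearly independent over $\mathbb Q$.
We assume $n\ge3$ and, unless otherwise stated, that the amplitudes are not
Lagrangian. Implied constants may depend on $n$ and the $a_j$.

On $\T^n=(\R/2\pi\Z)^n$, with its Haar probability measure, put
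\[
w_0=a_0,\quad w_j=a_je^{i\theta_j},\quad F(\theta)=\sum_{j=0}^nw_j,\quad
g_j(\theta)=\Re\frac{w_j}{F}=\frac{\partial\arg F}{\partial\theta_j},
\]
and $g=(g_1,\dots,g_n)$. Then $f(t)=F(\lambda t)$ and
$\varphi'(t)=\ip{\lambda}{g(\lambda t)}$ whenever $f(t)\neq0$. The bracket is
always bilinear.

Let $Z$ be the zero set of $F$, and let $Z^\circ$ be the part of $Z$ on which $dF$
has real rank two. The points of $Z$ are the closed polygons with edges $w_j$. Those
of $Z\setminus Z^\circ$ have all their edges parallel, so there are finitely many
of them. Since the amplitudes are not Lagrangian, there is a strictly convex polygon
with sides $|a_j|$ in any prescribed order. Hence $Z^\circ$ is a nonempty real
analytic manifold of dimension $n-2$. We write $\sigma$ for its surface measure and
$N_z\subset\R^n$ for its normal plane at $z$.

We shall see that $g$ is integrable. Let $G(k)\in\C^n$, $k\in\Z^n$, be its Fourier
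coefficients, and put
\[
H(k)=G(k)-\frac{\ip{k}{G(k)}}{|k|^2}\,k\qquad(k\ne0).
\]
Fix a smooth even function $\Phi:\R^n\to[0,1]$ with $\Phi(x)=1$ for $|x|\le1/2$
and $\Phi(x)=0$ for $|x|\ge1$.

\begin{lemma}\label{lem1}
For $K\ge2$ we have
\[
g(\theta)=G(0)+\sum_{k\ne0}\Phi(k/K)H(k)e^{i\ip k\theta}+\nabla u_K(\theta)+r_K(\theta),
\]
where $u_K$ is smooth, $\|u_K\|_\infty\ll\log K$ and
$\|r_K\|_1\ll K^{-1}(\log K)^2$.
\end{lemma}

\begin{proof}
Multiply $F$ by an independent random factor, uniformly distributed on the unit
circle. The resulting planar random variable has the radial characteristic function
$\prod_{j=0}^nJ_0(|a_j|r)\ll(1+r)^{-2}$. Esseen's concentration inequality \cite{Es}
therefore gives, for $0<\varepsilon\le 1/2$,
\[
\operatorname{meas}\{|F|\le\varepsilon\}
\ll\varepsilon^2\int_0^{1/\varepsilon}\frac{r\,dr}{(1+r)^2}
\ll\varepsilon^2\log(1/\varepsilon).
\]
Since $|g|\ll|F|^{-1}$ and $|\nabla g|\ll|F|^{-2}$, it follows that $g\in L^1$ and
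\[
\|g(\cdot+y)-g\|_1\ll\int_{\T^n}\min\Bigl(\frac1{|F|},\frac{|y|}{|F|^2}\Bigr)
\ll|y|\log^2\Bigl(2+\frac1{|y|}\Bigr).
\]
The polynomial $\sum_k\Phi(k/K)G(k)e^{i\ip k\theta}$ is the convolution of $g$ with
a Schwartz kernel of integral one and scale $1/K$. Its difference $r_K$ from $g$
thus satisfies the stated bound, and the identity holds with
\[
u_K=-i\sum_{k\neq0}\Phi(k/K)\frac{\ip k{G(k)}}{|k|^2}e^{i\ip k\theta}.
\]

With $b=F-w_j$, which does not depend on $\theta_j$, we have
\begin{equation}\label{poisson}
g_j=\frac12+\frac{|a_j|^2-|b|^2}{2|w_j+b|^2}.
\end{equation}
The last term is zero or $\pm\frac12$ times a Poisson kernel. So
$\int_0^{2\pi}|g_j|\,d\theta_j\le2\pi$ for all values of the other variables. For
$k\ne0$, write $\Phi(k/K)$ as a sum of $O(\log K)$ terms $\Phi(k/L)-\Phi(2k/L)$ with
$L\ge1$. The corresponding part of $u_K$ has the form
\[
\sum_{j=1}^n\int_{\R^n}L^{n-1}\Psi_j(Ly)\,g_j(\theta-y)\,dy
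\]
with fixed Schwartz functions $\Psi_j$. Integrating first in $y_j$, we find that it
is $O(1)$.
\end{proof}

The coefficients $H(k)$ are determined by the distributions
$\mu_{pq}=\partial_pg_q-\partial_qg_p$, because
\begin{equation}\label{Hmu}
H_q(k)=-\frac{i}{|k|^2}\sum_{p=1}^nk_p\,\widehat{\mu_{pq}}(k).
\end{equation}
For $k\ne0$ let $\gcd k$ be the greatest common divisor of its coordinates, and put
$k^*=k/\gcd k$.

\begin{lemma}\label{lem2}
The $\mu_{pq}$ are finite signed measures supported on $Z$. For $V>0$ and every
integer $m\ne0$,
\begin{equation}\label{A}
\sum_{v\in\Z^n,\ V\le|v|\le2V}|H(mv)|^2\ll m^{-2}.
\end{equation}
Moreover, for $V\ge1$,
\begin{equation}\label{B}
\sum_{|k^*|\le V}\frac{|H(k)|}{|k|}\ll V^{n/2-1},\qquad
\sum_{|k^*|>V}\frac{|H(k)|^2}{|k^*|}\ll\frac1V .
\end{equation}
\end{lemma}

\begin{proof}
Let $p\ne q$, and let $\theta'$ stand for the variables other than
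$\theta_p,\theta_q$. Then $F=w_p+w_q+b(\theta')$, where $|b|^2$ is a nonconstant
trigonometric polynomial. For almost every $\theta'$, the number $|b|$ differs from
$\bigl||a_p|\pm|a_q|\bigr|$. Then $F$, as a function of $(\theta_p,\theta_q)$, has
either no zero or two nondegenerate zeros. On such a slice
$\partial_pg_q-\partial_qg_p$ consists of point masses $\pm2\pi$ at the zeros, the
sign being that of the Jacobian of $F$. Fubini's theorem gives the first assertion.

It also shows that, for fixed $k_p,k_q$, the numbers $\widehat{\mu_{pq}}(k)$ are the
Fourier coefficients of a function of $\theta'$ which is bounded uniformly in
$k_p,k_q$. By Bessel's inequality, the sum of $|\widehat{\mu_{pq}}(k)|^2$ over the
other coordinates of $k$ is $O(1)$. If the sum in \eqref{A} is not empty, it involves
$O(V^2)$ pairs $(k_p,k_q)$. So \eqref{A} follows from \eqref{Hmu}.

Finally, write $k=mk^*$. By \eqref{A} and Cauchy's inequality, the terms with given
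$m$ and $L\le|k^*|\le2L$ contribute $O(m^{-2}L^{n/2-1})$ to the first sum in
\eqref{B} and $O(m^{-2}L^{-1})$ to the second. We sum over $m$ and dyadic $L$.
\end{proof}

Near a point of $Z^\circ$ we may use $\Re F$ and $\Im F$ as two of the coordinates.
This shows that, up to a positive normalizing constant,
$\mu_{pq}=\nu_{pq}\,d\sigma$ there, where
\begin{equation}\label{nu}
\sum_{p,q}\nu_{pq}(z)\,\xi_p\lambda_q=\det(\xi_z,\lambda_z).
\end{equation}
Here $\xi_z,\lambda_z$ are the orthogonal projections of $\xi,\lambda\in\R^n$ on
$N_z$, which is oriented by $dF$. The next lemma is a periodic form of a formula of
Agmon and H\"ormander (see \cite[\S7.1]{Ho}).

\begin{lemma}\label{lem3}
Let $\rho\in C^\infty(\T^n)$ be real and vanish near $Z\setminus Z^\circ$, and let
$\Omega\in C_c^\infty(\R^n)$. With a constant $C_n>0$ depending only on $n$,
\[
\lim_{K\to\infty}\frac1{K^2}\sum_k\Omega\Bigl(\frac kK\Bigr)\widehat{\mu_{pq}}(k)
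\overline{\widehat{\rho\mu_{rs}}(k)}
=C_n\int_{Z^\circ}\rho\,\nu_{pq}\nu_{rs}\int_{N_z}\Omega(\xi)\,d\xi\,d\sigma(z).
\]
\end{lemma}

\begin{proof}
Extend $\mu_{pq}$ periodically. By Poisson summation, the expression under the limit
is a positive constant times
\[
\int_{\T^n}\int_{\R^n}K^{n-2}\,\widehat\Omega(K(z'-z))\,d\mu_{pq}(z')\,\rho(z)\,d\mu_{rs}(z).
\]
Points $z'$ outside a fixed small neighborhood of $z$ contribute $o(1)$. Inside it,
write $Z$ as a graph over $T_zZ$ and rescale by $K$. The inner integral then converges,
uniformly for $z\in Z\cap\operatorname{supp}\rho$, to a positive constant times
$\nu_{pq}(z)\int_{T_zZ}\widehat\Omega$. By Fourier inversion,
$\int_{T_zZ}\widehat\Omega$ is a positive constant times $\int_{N_z}\Omega$.
\end{proof}

We next prove two facts about polygons, one for each theorem.

\begin{lemma}\label{lem4}
Let $\lambda$ be independent. Then almost every $z\in Z^\circ$ satisfies
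$dF_z(\lambda)\ne0$ and $F(z+s\lambda)\ne0$ for all real $s\ne0$.
\end{lemma}

\begin{proof}
The analytic function $s\mapsto F(\theta+s\lambda)$ never vanishes identically, so
each orbit $\theta+\R\lambda$ meets $Z$ in a countable set. If $dF_z(\lambda)$
vanished on a subset of $Z^\circ$ of positive measure, it would vanish on an open
subset, and $Z$ would contain a segment of an orbit. This proves the first assertion.
For the second, we may discard the countably many points of $Z^\circ$ on the orbits of
the points of $Z\setminus Z^\circ$.

Consider the map $Z^\circ\times Z^\circ\to\T^n$, $(z,z')\mapsto z'-z$. It is
semialgebraic in the coordinates $\cos\theta_j,\sin\theta_j$. Its critical values
therefore form a semialgebraic set, whose dimension is less than $n$ by Sard's theorem.
A semialgebraic set has the same dimension as its Zariski closure \cite[\S2.8]{BCR}, so
some nonzero trigonometric polynomial $P$ vanishes at all the critical values. As
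$\R\lambda$ is dense in $\T^n$, the set $S=\{s\in\R:P(s\lambda)=0\}$ is closed and
discrete. The set
\[
\{(z,z',s)\in Z^\circ\times Z^\circ\times(\R\setminus S):\ z'-z=s\lambda\}
\]
is empty or a manifold of dimension $2(n-2)+1-n=n-3$. Its projection to the first
factor has measure zero.

It remains to show that, for a fixed $s\ne0$, the analytic function
$z\mapsto F(z+s\lambda)$ cannot vanish on a nonempty open subset of $Z^\circ$.
Suppose that it does, and put $\zeta_j=e^{i\lambda_js}$ for $0\le j\le n$. At each
point of this subset, the differential of $\sum\zeta_jw_j$ vanishes on the kernel of
$dF$. Hence there is a real linear map $A:\C\to\C$, depending on the point, such that
\[
A(iw_j)=i\zeta_jw_j\qquad(1\le j\le n).
\]
This also holds for $j=0$, because $\sum w_j=\sum\zeta_jw_j=0$. In particular,
$\zeta_j=\zeta_l$ whenever $w_j$ and $w_l$ are parallel.

Two different coincidences $\zeta_j=\zeta_l$ would give a rational relation between
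$\lambda_1,\dots,\lambda_n$. So the $\zeta_j$ take at least $n\ge3$ values, and $A$
preserves lengths on three different lines through the origin. Therefore $A$ is an
isometry. It is not a rotation, since the $\zeta_j$ are not all equal. Hence it is a
reflection, which means that $\zeta_jw_j/\overline{w_j}$ does not depend on $j$. As
$w_0$ is fixed, only finitely many points have this property. This contradicts
$\dim Z^\circ\ge1$.
\end{proof}

\begin{lemma}\label{lem5}
Exclude the case of four equal amplitudes. There is a point $z\in Z^\circ$ with the
following property. For every $\lambda$ outside finitely many hyperplanes, we have
$\lambda_z\ne0$, and there is a nonzero $\xi\in N_z\cap\lambda^\perp$ such that $z$ is
a nondegenerate critical point of the locally defined function $\ip\xi\theta$ on
$Z^\circ$.
\end{lemma}

\begin{proof}
Group the edges of a polygon into classes of parallel edges. We choose $z\in Z^\circ$
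so that some class has a nonzero sum. To do so, take a strictly convex polygon whose
sides are in decreasing order of length. If all its classes have sum zero, it is
centrally symmetric. Then $n+1$ is even and all sides are equal, so that $n+1\ge6$. In
that case we take instead the edges of an equilateral triangle and of a regular
$(n-2)$-gon in general position.

For this $z$, the function
\[
Q(\eta)=\sum_{j=0}^n\frac{|w_j|^2}{\Re(\eta w_j)}\qquad(|\eta|=1)
\]
is rational in $\eta$, and the class just found gives it a pole. Thus $Q(\eta)\ne0$
and $\Re(\eta w_j)\ne0$ for all $j$, except for finitely many $\eta$. The linear map
$\Lambda(\lambda)=\sum_j\lambda_jw_j$ from $\R^n$ to $\C$ is onto, with kernel $T_zZ$.
So for $\lambda$ outside finitely many hyperplanes, $\Lambda\ne0$ and
$\eta=\overline\Lambda/|\Lambda|$ is not exceptional.

Write $\eta w_j=x_j+iy_j$, so that $\sum_{j=0}^nx_j=\sum_{j=0}^ny_j=0$. Put
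$\xi=(y_1,\dots,y_n)=-\nabla\Re(\eta F)(z)$. This is a nonzero normal vector, and
$\ip\xi\lambda=\Im(\eta\Lambda)=0$. On $Z$ the function $\ip\xi\theta$ agrees with
$\ip\xi\theta+\Re(\eta F)$, whose gradient in $\R^n$ vanishes at $z$. The Hessian in
question is therefore the restriction of $-\sum_{j\ge1}x_jv_j^2$ to
\[
T_zZ=\Bigl\{v:\ \sum_{j\ge1}x_jv_j=\sum_{j\ge1}y_jv_j=0\Bigr\}.
\]
A vector $v$ in its kernel satisfies $x_jv_j=\alpha x_j+\alpha'y_j$ for $j\ge1$, with
real $\alpha,\alpha'$. Summing over $j$, we see that this holds for $j=0$ as well if
we set $v_0=0$. Then
\[
0=\sum_{j=0}^ny_jv_j=\alpha'\sum_{j=0}^n\frac{y_j^2}{x_j}=\alpha'Q(\eta).
\]
Hence $\alpha'=0$. The equation for $j=0$ gives $\alpha=0$, and so $v=0$.
\end{proof}

We write $|k\wedge k'|$ for the area of the parallelogram spanned by $k$ and $k'$. It
is at least one for non-parallel integer vectors.

\begin{lemma}\label{lem6}
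The sum of $|k\wedge k'|^{-1}$ over non-parallel $k,k'\in\Z^n$ with $|k|,|k'|\le K$ is
$O(K^{2n-2})$.
\end{lemma}

\begin{proof}
For fixed $k$ and $r\ge1$, there are $O(Kr^{n-1})$ vectors $k'$ within distance $r$ of
the line $\R k$. Those within distance one contribute $O(K)$, and the others
$O(K^{n-1}/|k|)$. The total is $O(K^{n+1}+K^{2n-2})$, and $n\ge3$.
\end{proof}

\section{Proofs of results}

We begin with two mean value estimates. Fix a ball $U\subset\R^n$, on which the implied
constants may now depend. For large $T$ put $K_T=T^{1-\beta/2}$ and
\[
P(t,\lambda)=\sum_{k\ne0}\Phi(k/K_T)\ip\lambda{H(k)}e^{it\ip k\lambda}.
\]
Given $1\le V\le T$, write $P=P_1+P_2$, where $P_1$ consists of the terms with
$|k^*|\le V$. Lemma \ref{lem1} gives
\begin{equation}\label{decomp}
\varphi'(t)-\ip\lambda{G(0)}=P(t,\lambda)+\frac d{dt}u_{K_T}(\lambda t)
+\ip\lambda{r_{K_T}(\lambda t)}.
\end{equation}
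For $t\ge1$, the image of Lebesgue measure on $U$ under
$\lambda\mapsto\lambda t\in\T^n$ has a uniformly bounded density. Hence
\begin{equation}\label{tail}
\int_U\int_T^{2T}|r_{K_T}(\lambda t)|\,dt\,d\lambda\ll T^{\beta/2}(\log T)^2 .
\end{equation}

\begin{proposition}\label{prop1}
If $I\subset[T,2T]$ is an interval and $h$ is measurable with $|h|\le1$, then
\[
\int_U\Bigl|\int_Ih(t)P_2(t,\lambda)\,dt\Bigr|^2d\lambda\ll\frac{|I|}V .
\]
\end{proposition}

\begin{proof}
Majorize the characteristic function of $U$ by a smooth compactly supported function and
expand the square. For any fixed $A>1$, the left-hand side is
\[
\ll_A\sum_{k,k'}|H(k)||H(k')|\int_I\int_I(1+|tk-t'k'|)^{-A}\,dt\,dt',
\]
where $|k|,|k'|\le K_T$ and $|k^*|,|k'^*|>V$. If $k$ and $k'$ are not parallel, then
$|tk-t'k'|\ge T|k\wedge k'|/|k'|\ge T^{\beta/2}$. For large $A$, these terms contribute
$O(|I|/T)$ in total.

If $k=mv$ and $k'=m'v$ with $v$ primitive, the double integral is
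$\ll|I|/(|v|\max(|m|,|m'|))$. We apply the Hilbert type inequality
$\sum_{m,m'\ge1}x_mx_{m'}/\max(m,m')\le4\sum_mx_m^2$ on each line $\R v$. The parallel
terms then contribute
\[
\ll|I|\sum_{|k^*|>V}\frac{|H(k)|^2}{|k^*|}\ll\frac{|I|}V
\]
by \eqref{B}.
\end{proof}

\begin{proposition}\label{prop2}
We have
\[
\int_U\sup_{T\le t\le2T}\bigl|\varphi(t)-\varphi(T)-\ip\lambda{G(0)}(t-T)\bigr|\,d\lambda
\ll T^\beta\log T .
\]
\end{proposition}

\begin{proof}
We integrate \eqref{decomp}, taking $V=T^{1/(n-1)}$, so that
$V^{n/2-1}=(T/V)^{1/2}=T^\beta$. The last two terms of \eqref{decomp} are covered by
Lemma \ref{lem1} and \eqref{tail}. For $0<|k|\le T^2$,
\begin{equation}\label{divisor}
\int_U\min\bigl(T,|\ip k\lambda|^{-1}\bigr)\,d\lambda\ll\frac{\log T}{|k|}.
\end{equation}
So $P_1$ contributes $O(V^{n/2-1}\log T)$ by \eqref{B}.

For $P_2$, divide $[T,2T]$ into $2^l$ equal intervals $I$. Bounding a maximum of squares
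by their sum, we see from Proposition \ref{prop1} that $\max_I|\int_IP_2\,dt|$ has norm
$O((T/V)^{1/2})$ in $L^2(U)$, for each $l$. Any interval $[T,t]$ is a disjoint union of
at most one interval from each of the first $O(\log T)$ levels, and of an interval of
length at most $T^{-n}$. The latter contributes $O(1)$, since $P_2\ll T^n$. Thus $P_2$
contributes $O((T/V)^{1/2}\log T)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Suppose first that the amplitudes are Lagrangian, with $|a_l|$ the largest. Then
$f(t)/(a_le^{i\lambda_lt})$ has positive real part, unless all the other terms point in
the direction opposite to the $l$th. By independence this happens for at most one $t$.
So $\varphi(t)-\lambda_lt$ is bounded.

Now suppose that the amplitudes are not Lagrangian and that $|R(t)|\le M$ for $t\ge0$.
Let $\mathcal G$ be the set of $\theta\in\T^n$ whose orbit $\theta+\R\lambda$ avoids $Z$.
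It is invariant under the flow. It is also dense, since $Z+\R\lambda$ has measure zero.
For $\theta\in\mathcal G$ and $t\in\R$ put
\[
R(\theta,t)=\int_0^t\bigl(\ip\lambda{g(\theta+s\lambda)}-c\bigr)\,ds .
\]
For fixed $t$, this integral is continuous on a neighborhood of $\theta$ in $\T^n$. By
Kronecker's theorem, $\theta$ is a limit of points $s_r\lambda$ with $s_r\to\infty$.
Therefore $R(\theta,t)=\lim_r(R(s_r+t)-R(s_r))$, and $|R(\theta,t)|\le2M$.

We follow \cite{GH}. The functions $u_+(\theta)=\sup_tR(\theta,t)$ and
$u_-(\theta)=\inf_tR(\theta,t)$ are respectively lower and upper semicontinuous on
$\mathcal G$, and
\begin{equation}\label{cobound}
R(\theta,t)=u_\pm(\theta)-u_\pm(\theta+t\lambda).
\end{equation}
So $u_+-u_-$ is lower semicontinuous and constant on orbits. As every orbit is dense, it
is constant. Hence $u_+$ is continuous on $\mathcal G$. Choose an open ball
$B\subset\T^n$ such that the oscillation of $u_+$ on $B\cap\mathcal G$ is less than one.

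Take $z$ as in Lemma \ref{lem4}, and $t_1<0<t_2$ with $z+t_1\lambda$ and $z+t_2\lambda$
in $B$. For $\theta\in\mathcal G$, let $\Delta(\theta)$ be the increment of
$\arg F(\theta+t\lambda)$ over $[t_1,t_2]$. By \eqref{cobound}, the oscillation of
$\Delta$ on the points of $\mathcal G$ near $z$ is at most $2$.

On the other hand, the only zero of $t\mapsto F(z+t\lambda)$ on $[t_1,t_2]$ is a simple
zero at $t=0$. For $\theta$ near $z$ we therefore have
\[
F(\theta+t\lambda)=(t-\tau(\theta))E(\theta,t)\qquad(t_1\le t\le t_2),
\]
where $E$ is smooth and does not vanish, and $\tau$ is a smooth complex-valued function
with $\tau(z)=0$. The differential $d\tau_z=-dF_z/dF_z(\lambda)$ maps onto $\C$. So
$\Im\tau$ takes both signs on open sets, and hence at points of $\mathcal G$,
arbitrarily close to $z$. As $\theta\to z$, the increment of $\arg E$ converges, while
that of $\arg(t-\tau(\theta))$ tends to $\pi$ or $-\pi$ according to the sign of
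$\Im\tau(\theta)$. The oscillation of $\Delta$ near $z$ is thus at least $2\pi$, a
contradiction. \hfill$\Box$

\subsection{Proof of the upper bounds in Theorem \ref{thm2}}
Apply Proposition \ref{prop2} with $T=2^l$. By Markov's inequality and the
Borel--Cantelli lemma, for almost every $\lambda\in U$ the supremum there is
$O(2^{l\beta}l^{2+\varepsilon})$. Summing over $l$, we obtain $c=\ip\lambda{G(0)}$ and
\eqref{upper}.

Now let $n=3$ and let the amplitudes be equal. If $\{p,q,r\}=\{1,2,3\}$, the two zeros on
a slice in the proof of Lemma \ref{lem2} are $(w_p,w_q)=(-w_0,-w_r)$ and $(-w_r,-w_0)$.
Their signs are $\pm\operatorname{sgn}\Im(\overline{w_0}w_r)$, which are step functions of
$\theta_r$. Hence
\[
\widehat{\mu_{pq}}(k)\ll\frac1{1+|k_q+k_r|}+\frac1{1+|k_p+k_r|},
\]
and $\sum_{0<|k|\le T^2}|H(k)|/|k|\ll(\log T)^2$ by \eqref{Hmu}. We use Lemma \ref{lem1}
with $K=T^2$ and apply \eqref{divisor} to every term. This gives
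\[
\int_U\sup_{1\le t\le T}\bigl|\varphi(t)-\varphi(1)-\ip\lambda{G(0)}(t-1)\bigr|\,d\lambda
\ll(\log T)^3,
\]
and the Borel--Cantelli lemma yields $R(t)=O((\log t)^5)$ almost everywhere.
\hfill$\Box$

\subsection{Proof of the lower bound in Theorem \ref{thm2}}
Suppose that \eqref{lower} fails on a set of positive measure. Then there are a number $M$
and a set $\mathcal B\subset\R^n$ of positive measure on which $c=\ip\lambda{G(0)}$ and
\begin{equation}\label{hyp}
|R(t)|\le Mt^\beta\qquad(t\ge1).
\end{equation}
We shall estimate in two ways the correlation between a smoothed value of $R$ and a
function which detects resonances.

\smallskip
\emph{Step 1: the two functions.}
Choose a density point $\lambda^\circ$ of $\mathcal B$ outside the hyperplanes of Lemma
\ref{lem5}, and let $z^\circ,\xi^\circ$ be given by that lemma. Take smooth functions
$\rho\ge0$ on $\T^n$ and $\omega\ge0$ on $\R^n\setminus\{0\}$, positive at $z^\circ$ and
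$\xi^\circ$ respectively, and with sufficiently small compact supports. Define
$H^\circ(k)$ by \eqref{Hmu} with $\rho\mu_{pq}$ in place of $\mu_{pq}$. The method of
stationary phase \cite[\S7.7]{Ho}, in dimension $n-2$, gives
\begin{equation}\label{stat}
|H^\circ(k)|\ll K^{-n/2}\qquad\text{if }k/K\in\operatorname{supp}\omega .
\end{equation}
The function
\[
\kappa(\lambda)=C_n\int_{Z^\circ}\rho(z)\,|\lambda_z|
\int_{N_z\cap\lambda^\perp}\frac{\omega(\xi)}{|\xi|^2}\,d\xi\,d\sigma(z),
\]
in which the inner integral is over a line, is continuous and positive near
$\lambda^\circ$. Take an open ball $U$ about $\lambda^\circ$ on whose closure this is so.
Replace $\mathcal B$ by $\mathcal B\cap U$, and put $\kappa_0=\int_{\mathcal B}\kappa>0$.
Fix also $\chi_0\in C_c^\infty(1,2)$ such that $\psi(y)=\int\chi_0(x)e^{ixy}\,dx$ satisfies
$\int_{-1}^1|\psi|^2=1$. From now on, the implied constants may depend on all these
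choices and on $M$.

We shall choose, in this order, large numbers $D$ and $y_0\ge4D$, small numbers $\gamma$
and $\delta$, and a function $W\in C_c^\infty(U)$ with $0\le W\le1$ which is close to
$1_{\mathcal B}$ in $L^2$. After that, $T\to\infty$. Put
\[
K=\delta T^{1/(n-1)},\qquad V=\gamma K,\qquad\chi(x)=e^{-iy_0x}\chi_0(x),
\]
so that $K^{n/2-1}=\delta^{n/2-1}T^\beta$. The first function is
\[
X(\lambda)=\int\chi(t/T)P(t,\lambda)\,dt
=T\sum_{k\ne0}\Phi(k/K_T)\ip\lambda{H(k)}\,\psi(T\ip k\lambda-y_0).
\]
We write $X=X_1+X_2$ according to $P=P_1+P_2$. For any integrable $h\ge0$,
\begin{equation}\label{slab}
\int_Uh(T\ip k\lambda-y_0)\,d\lambda\ll\frac1{T|k|}\int_\R h .
\end{equation}
Hence \eqref{B} and Proposition \ref{prop1} give, with norms taken on $U$,
\begin{equation}\label{Xbounds}
\|X_1\|_1\ll(\gamma K)^{n/2-1},\qquad
\|X_2\|_2\ll(T/V)^{1/2}=(\gamma\delta)^{-1/2}T^\beta .
\end{equation}

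Call $k$ \emph{admissible} if $k/K\in\operatorname{supp}\omega$ and $\gcd k\le D$. Call an
admissible $k$ \emph{active} at $\lambda$ if $|T\ip k\lambda-y_0|\le1$. The second function
is
\[
Y(\lambda)=K^{n/2}\sum_{k\text{ active at }\lambda}\omega(k/K)\,
\overline{\ip\lambda{H^\circ(k)}\,\psi(T\ip k\lambda-y_0)}.
\]
Each of its terms is $O(1)$ by \eqref{stat}. If $\gamma$ is small in terms of $D$ and $T$
is large, every admissible $k$ occurs in $X_2$, with $\Phi(k/K_T)=1$.

\smallskip
\emph{Step 2: evaluation of the correlation.}
We claim that
\begin{equation}\label{main}
\frac1{K^{n/2-1}}\int WX_2Y\,d\lambda
=\int W\kappa\,d\lambda+O\Bigl(\frac1D+\frac{D^2}{y_0}\Bigr)+o(1),
\end{equation}
where the $O$-constant does not depend on $D,y_0,\gamma,\delta,W$. Multiply the term $k'$ of
$X_2$ by the term $k$ of $Y$, and integrate.

Suppose first that $k'$ is not parallel to $k$. Write the former term as an integral over
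$t\in[T,2T]$, and integrate in $\lambda$ first over the hyperplanes on which $\ip k\lambda$
is constant. On these, a smooth function with bounded derivatives is multiplied by
$e^{it\ip{k'}\lambda}$, whose frequency is $t|k\wedge k'|/|k|\gg T^{1/2}$. Integration by
parts shows that all these terms together are $O_{A,W}(T^{-A})$ for every $A$.

Next let $k=mv$ and $k'=m'v$, where $v$ is primitive, $1\le m\le D$ and $m'\ne0,m$. If $k$
is active, then $|T\ip{k'}\lambda-y_0|\ge|m'-m|y_0/(2D)$, because $y_0\ge4D$. So the factor
$\psi$ in the term $k'$ is $O(D/(|m'-m|y_0))$. For given $m,m'$, the vector $v$ lies in
$O(1)$ dyadic shells, and $\sum_v|H(m'v)||H^\circ(mv)|\ll1/|m'|$ by \eqref{A}, \eqref{stat}
and Cauchy's inequality. By \eqref{slab}, these terms contribute
\[
\ll\sum_{m\le D}\ \sum_{m'\ne0,m}\frac{D}{|m'||m'-m|\,y_0}\ll\frac{D^2}{y_0}
\]
to the left-hand side of \eqref{main}.

There remain the terms $k'=k$. There are $O(K^nD^{1-n})$ nonzero vectors $k\ll K$ with
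$\gcd k>D$. By \eqref{A}, \eqref{stat} and \eqref{slab}, we may therefore drop the condition
$\gcd k\le D$ at a cost of $O(1/D)$. For $\xi=k/K\in\operatorname{supp}\omega$ we have,
uniformly,
\begin{multline*}
TK\int_{|T\ip k\lambda-y_0|\le1}W(\lambda)\lambda_q\lambda_s\,|\psi(T\ip k\lambda-y_0)|^2\,d\lambda\\
=\frac1{|\xi|}\int_{\xi^\perp}W(\lambda)\lambda_q\lambda_s\,d\lambda+o(1).
\end{multline*}
Denote the main term, which is smooth in $\xi\neq0$, by $W_{qs}(\xi)$. The sum of
$|H(k)||H^\circ(k)|$ over these $k$ is $O(1)$. So by \eqref{Hmu} the diagonal terms contribute
\[
\frac1{K^2}\sum_k\ \sum_{p,q,r,s}\frac{\omega(\xi)\xi_p\xi_rW_{qs}(\xi)}{|\xi|^4}\,
\widehat{\mu_{pq}}(k)\overline{\widehat{\rho\mu_{rs}}(k)}+o(1).
\]
By Lemma \ref{lem3} and \eqref{nu}, this tends to
\[
C_n\int_{Z^\circ}\rho(z)\int_{N_z}\frac{\omega(\xi)}{|\xi|^4}
\int W(\lambda)\det(\xi,\lambda_z)^2\,\delta_0(\ip\xi\lambda)\,d\lambda\,d\xi\,d\sigma(z),
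\]
where $\delta_0$ is the Dirac mass at the origin. For fixed $z$ and $\lambda$, the measure
$\delta_0(\ip\xi\lambda)\,d\xi$ is $|\lambda_z|^{-1}$ times length on the line
$N_z\cap\lambda^\perp$. On that line $\det(\xi,\lambda_z)^2=|\xi|^2|\lambda_z|^2$. The limit is
therefore $\int W\kappa$, and \eqref{main} is proved.

We now fix $D$, and then $y_0$, so that the $O$-term in \eqref{main} is at most $\kappa_0/4$ in
absolute value. Implied constants may henceforth depend on $D$ and $y_0$.

\smallskip
\emph{Step 3: an upper bound for the correlation.}
Let $Y_0(\lambda)=Y(\lambda)$ if all the vectors active at $\lambda$ are parallel, and
$Y_0(\lambda)=0$ otherwise. A line through the origin contains at most $2D$ admissible vectors.
So $Y_0$ is bounded, and $|Y-Y_0|^2$ is at most a constant times the number of non-parallel
pairs of active vectors. Two non-parallel vectors $k,k'$ are both active on a subset of $U$ of
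measure $O(T^{-2}|k\wedge k'|^{-1})$. Since $K^{n-1}/T=\delta^{n-1}$, we obtain from
\eqref{slab} and Lemma \ref{lem6}
\begin{equation}\label{Ybounds}
\|Y_0\|_\infty\ll1,\qquad\|Y_0\|_1\ll\delta^{n-1},\qquad\|Y-Y_0\|_2\ll\delta^{n-1}.
\end{equation}

On $\mathcal B$, integration by parts and \eqref{hyp} give
$\int\chi(t/T)R'(t)\,dt\ll T^\beta$. By \eqref{decomp}, \eqref{tail} and Lemma \ref{lem1}, this
integral differs from $X$ by $o(T^\beta)$ in $L^1(\mathcal B)$. Hence
\[
\int_{\mathcal B}|XY_0|\,d\lambda\ll(\delta^{n-1}+o(1))T^\beta .
\]
We insert this, together with \eqref{Xbounds} and \eqref{Ybounds}, in the identity
\[
WX_2Y=1_{\mathcal B}XY_0-1_{\mathcal B}X_1Y_0+WX_2(Y-Y_0)+(W-1_{\mathcal B})X_2Y_0 .
\]
It follows that the left-hand side of \eqref{main} is
\[
\ll\delta^{n/2}+\gamma^{n/2-1}+\frac{\delta^{(n-1)/2}}{\gamma^{1/2}}
+\frac{\|W-1_{\mathcal B}\|_2}{\gamma^{1/2}\delta^{(n-1)/2}}+o(1).
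\]
Since $n\ge3$, we can choose $\gamma$, then $\delta$, and then $W$, so that the left-hand side
of \eqref{main} is at most $\kappa_0/4+o(1)$ in absolute value, and also
$\int W\kappa\ge3\kappa_0/4$. The right-hand side is then at least $\kappa_0/2+o(1)$ in absolute
value. This contradiction proves \eqref{lower}. \hfill$\Box$

\section{Concluding remarks}

\subsection{On the zeros of exponential sums}\label{zeros}
Let $N_+(T)$ be the number of zeros $s$ of the entire function $f$ with $0<\Re s\le T$ and
$\Im s\ge0$, the real zeros being counted with half their multiplicity. On a vertical line,
$\Re f$ and $\Im f$ are real exponential sums with at most $n+1$ terms. Each of them has at most
$n$ zeros there or vanishes identically. The argument principle therefore gives
\[
N_+(T)=\frac{c-\min_j\lambda_j}{2\pi}\,T+\frac{R(T)}{2\pi}+O(1).
\]
The same argument counts the zeros in the whole strip $0<\Re s\le T$ with a bounded error.
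Theorems \ref{thm1} and \ref{thm2} show how much less regularly these zeros are divided between
the two half-planes.

\subsection{On the logarithmic factor}
We have not determined the correct logarithmic factor between \eqref{upper} and \eqref{lower}.
Nor have we proved a limit law for $R(T)/T^\beta$ with random frequencies, although \cite{DF}
suggests that there is one.

\subsection{On dependent frequencies}
Theorem \ref{thm1} needs some hypothesis on the frequencies. If their differences are
commensurable, then $\varphi'$ is periodic and \eqref{bounded} holds for all amplitudes. In the
intermediate cases $F$ is replaced by a general trigonometric polynomial on a torus of smaller
dimension, and we do not treat them here.

\appendix
\section{The mean motion}

By \eqref{poisson}, the mean of $g_j$ with respect to $\theta_j$ is $1$ if $|F-w_j|<|a_j|$ and $0$
if $|F-w_j|>|a_j|$. With the normalization $\lambda_0=0$, the relation $c=\ip\lambda{G(0)}$ thus
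reads
\[
c=\sum_{j=1}^n\lambda_j\operatorname{meas}\{\theta\in\T^n:\ |F-w_j|<|a_j|\}.
\]
Hartman, van Kampen and Wintner \cite{HKW} expressed the mean motion as a space average, for
independent frequencies and almost all initial phases, by means of the ergodic theorem. Weyl
\cite{We} removed the exceptional phases and obtained the formula above. Jessen and Tornehave
\cite{JT} proved the existence of $c$ for arbitrary frequencies, and their memoir contains a
detailed history of the problem.

For three terms, the failure of \eqref{bounded} goes back to Bohl \cite{Bo} and Bernstein
\cite{Be}. By Bohl's reduction, the question is whether a certain interval has bounded discrepancy
under the rotation of $\R/\Z$ by a ratio $\alpha$ of differences of the frequencies. For irrational
$\alpha$, this is so exactly when the length of the interval lies in $\Z+\alpha\Z$, by the theorem
of Hecke, Ostrowski and Kesten (see \cite{Ke}). The length varies continuously with the amplitudes.
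Hence there are non-Lagrangian sums of three terms with independent frequencies and bounded
remainder.

\end{document}
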